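\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\C}{\mathcal C}
\newcommand{\V}{\mathcal V}
\newcommand{\x}{\mathtt x}
\newcommand{\one}{\mathbf 1}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Inv}{\mathrm{Inv}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\RInv}{\overline{\mathrm{Inv}}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Cob}{\mathit{Cob}_3(0)}

\begin{document}

\begin{center}
{\Large\bf Half-Projective TQFT's from a Single Gluing Formula}

\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

{\small\noindent{\bf Abstract:}
Kerler showed that every modular category, semisimple or not, yields a half-projective TQFT on all 2+1-dimensional cobordisms, and that its parameter $\x$ is non-zero exactly in the semisimple case. We give a short proof that starts from Kirby's theorem and Lyubashenko's evaluation of framed links. Each cobordism is assigned one multilinear form, with one argument per boundary component. Gluing two boundary components contracts two arguments. If they lie on the same connected piece, it also inserts a surgery meridian, which contributes the factor $\x$. For $\x=0$ the reason is that an endomorphism of square zero has trace zero. The proof does not use the TQFT for connected surfaces, a presentation of the cobordism category, or the theorem of Deligne and Lyubashenko on the image of the cointegral.}

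\subsection*{Contents}

\noindent{\bf 1) Introduction}\\
\hspace*{2em}{\em 1.1) Survey of Contents}\\
{\bf 2) Cobordisms, Coends, and Half-Projective TQFT's}\\
\hspace*{2em}{\em 2.1) The Category $\Cob$, and the Cocycle $\mu_0$}\\
\hspace*{2em}{\em 2.2) The Coend, and the Evaluation of Tangles}\\
\hspace*{2em}{\em 2.3) Invariants Modulo Null Vectors}\\
{\bf 3) The Meridian, Semisimplicity, and Traces}\\
\hspace*{2em}{\em 3.1) The Meridian as a Cointegral}\\
\hspace*{2em}{\em 3.2) Semisimplicity, and the Number $\x$}\\
{\bf 4) Construction of the Half-Projective TQFT}\\
\hspace*{2em}{\em 4.1) The Form of a Cobordism}\\
\hspace*{2em}{\em 4.2) The Gluing Formula}\\
\hspace*{2em}{\em 4.3) Main Result, and Concluding Remarks}\\
{\bf References}

\section*{1) Introduction}

In a TQFT obeying Atiyah's axioms [A], the value of $S^1\times S^2$ is the dimension of the vector space of the sphere. In characteristic zero, a theory for which this value vanishes is therefore trivial. The invariants of Hennings [H] and Lyubashenko [L2] do vanish on $S^1\times S^2$ if their algebraic input is not semisimple. Kerler and Lyubashenko [KL] nevertheless extended them to cobordisms between \emph{connected} surfaces.

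Kerler [Ke1] found the right statement for arbitrary surfaces. One divides the vector spaces of the connected theory by certain null vectors, and weakens the composition law to
\begin{equation}\label{half}
\V(N\circ M)\;=\;\x^{\mu_0(N,M)}\,\V(N)\,\V(M).
\end{equation}
Here $\x=\V(S^1\times S^2)$, and $\mu_0\ge0$ counts the gluings that close up a loop. The main theorem of [Ke1, \S4.5] says that every modular category gives such a \emph{half-projective} TQFT, and that $\x\neq0$ if and only if the category is semisimple. It is restated as Theorem~\ref{main} below.

The proof in [Ke1] starts from the connected theory of [KL], which rests on the tangle presentation of cobordisms in [Ke2]. It reduces disconnected surfaces to their connected sums by special cobordisms, proves that eight properties of these suffice for an extension, and then verifies the eight properties. One of them needs a theorem, communicated by Deligne and Lyubashenko, that the image of the cointegral is a sum of unit objects. We know of no other proof. The later theories based on modified traces, see [DGGPR] and [DR], solve a different problem: they retain strict functoriality, and restrict the cobordisms instead.

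\medskip
We never pass to connected sums. We fill every boundary component with a handlebody and evaluate the resulting ribbon graph in a closed manifold. This gives a multilinear form $Z(M)$, in which source and target components are treated alike. The composition law then reduces to the gluing of \emph{one} pair of boundary components, which can be read off from one Kirby diagram. If the two components belong to the same connected piece, the diagram acquires a $0$-framed meridian. The meridian acts by a natural endomorphism $\lambda$ with $\lambda^2=\x\lambda$, and the value of the diagram is a trace $\tr(\lambda h)$. For $\x=0$ this is the trace of an endomorphism of square zero, so it vanishes, and we need to know nothing about the image of $\lambda$.

Much of the material is borrowed. Filling with handlebodies is the method of [RT] and [T]. The null space quotient and the meridian are Kerler's [Ke1], as is the four-dimensional description of gluing [Ke2]. He also observed that the meridian has square zero in the non-semisimple case [Ke3]. Lemma~\ref{coint} is the known cointegral identity [L1], [Ke3], and the argument in Lemma~\ref{welldef} is a form of the $\tau$-invariance of [Ke1]. The Maschke-type criterion in Lemma~\ref{maschke} appears in [Ke1] and, more generally, in [Sh, Prop.~5.6]. Our proof of it uses the familiar map from the top to the socle of the injective hull of the unit, compare [DGGPR]. What we contribute is the reduction of the theorem to one gluing formula, the trace argument for this formula, and a direct proof of the criterion.

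\subsection*{1.1) Survey of Contents}

Chapter 2 fixes conventions and states the two results we rely on, called (K) and (L). They are the usual ingredients of Lyubashenko's invariant of closed manifolds. Chapter 3 contains the algebra, which ends with the trace formula of Lemma~\ref{trace}. In Chapter 4 we define $Z(M)$, prove the gluing formula, and deduce the theorem. No lemma of [Ke1] is used, and the theories of [KL] and [T] enter only when we compare their definitions with ours.

\section*{2) Cobordisms, Coends, and Half-Projective TQFT's}

This chapter recalls the cobordism category, the hypotheses on the modular category, and the vector spaces of the theory.

\subsection*{2.1) The Category $\Cob$, and the Cocycle $\mu_0$}

The \emph{bouquet} of genus $g$ is a planar ribbon graph. It consists of a small rectangle, the \emph{vertex}, and $g$ arcs standing side by side on the upper edge of the vertex. Let $H_g$ be its regular neighborhood in $\mathbb R^3$, let $\Sigma_g=\partial H_g$, and let $\rho$ be the left-right reflection of $H_g$.

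The objects of $\Cob$ are ordered disjoint unions of the $\Sigma_g$. Let $M:\Sigma_s\to\Sigma_t$ be a compact, oriented cobordism with parametrized boundary. We call its boundary components \emph{ends}. Glue a handlebody $H_g$ to each end, using the parametrization at a source end and its composite with $\rho$ at a target end. The result is a closed, oriented manifold $\widehat M$ containing one bouquet for each end.

As in [Ke1], the category is understood with its signature extension. Thus a morphism is a homeomorphism class of cobordisms $M$ together with an integer $\sigma$, the signature of a compact, oriented 4-manifold $W$ with $\partial W=\widehat M$. To compose two morphisms one glues the 4-manifolds along the handlebodies of the middle surface by $\rho$. The resulting signature depends only on the two morphisms [Wa]. We usually omit $\sigma$ from the notation.\footnote{In [Ke2] one side of $M$ is closed with the complementary handlebodies. Attaching a 4-ball along each of our handlebodies on that side translates between the two conventions. Also, [Ke2] records one signature per component. Only their sum will matter.}

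Write $\beta_0$ for the number of connected components. If $M$ and $N$ are composed over $\Sigma$, the cocycle of [Ke1] is
\[
\mu_0(N,M)\;=\;\beta_0(\Sigma)-\bigl(\beta_0(M)+\beta_0(N)-\beta_0(N\circ M)\bigr).
\]
Suppose we form $N\circ M$ from $M\sqcup N$ by gluing one pair of ends at a time. Each step either merges two components or is a \emph{self-gluing} of one component. The bracket counts the steps of the first kind. Hence \emph{$\mu_0(N,M)$ is the number of self-gluings}.

A \emph{half-projective TQFT} with respect to $\mu_0$ and $\x\in k$ assigns $k$-vector spaces to objects and linear maps to morphisms. It has to preserve identities, tensor products and permutations, and to satisfy \eqref{half}, where $0^0=1$.

A \emph{diagram} of a connected cobordism $M$ consists of a framed link $L\subset S^3$ and bouquets in its complement, such that surgery on $L$ gives $\widehat M$ with its bouquets. Attaching 2-handles to $B^4$ along $L$ gives a 4-manifold $W_L$ bounding $\widehat M$. We denote its signature by $\sigma(L)$. We need Kirby's theorem in its version for ribbon graphs, see [Ki], [RT], and [T, \S II.3]:

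\begin{itemize}
\item[(K)] \emph{Every connected cobordism has a diagram. Any two are related by isotopies, by slides of arcs or link components over link components, and by adding or deleting distant unknots with framing $\pm1$.}
\end{itemize}

\subsection*{2.2) The Coend, and the Evaluation of Tangles}

Let $k$ be a field of characteristic zero. Let $\C$ be a $k$-linear, abelian, rigid, balanced, braided tensor category, that is, an abelian ribbon category. As usual, objects have finite length, morphism spaces have finite dimension, and the unit $\one$ is simple with $\mathrm{End}(\one)=k$. We assume that $\C$ contains the coend
\[
F=\int^X X^\vee\otimes X,\qquad\text{with structure maps}\quad i_X:X^\vee\otimes X\to F .
\]
This is the standard finiteness condition of the subject, see [Ke3, \S1.6] and [KL]. It means that $\C$ is equivalent to the category of finite-dimensional modules over a finite-dimensional algebra.\footnote{The coend is formed in the ind-completion of $\C$. Write $\C$ as the category of finite-dimensional comodules over a coalgebra $K$. Then $F$ is the image of the bicomodule $K$ under the functor $\otimes:\C\boxtimes\C\to\C$, which is exact and faithful [D, \S5]. So $F$ has finite length if and only if $\dim K<\infty$.} In particular, injective hulls exist. By rigidity, injective and projective objects coincide, and they form a tensor ideal [EGNO, \S\S4.2, 6.1].

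The unit, counit and coproduct of $F$ are given by
\[
\eta=i_\one,\qquad \varepsilon\, i_X=\mathrm{ev}_X,\qquad
\Delta\, i_X=(i_X\otimes i_X)(\id\otimes\mathrm{coev}_X\otimes\id).
\]
The morphisms $\delta_X=(\id\otimes i_X)(\mathrm{coev}_X\otimes\id):X\to X\otimes F$ are natural in $X$, and $\delta_\one=\eta$. The universal property of $F$ says that every natural family $X\to X\otimes D$ equals $(\id\otimes a)\delta_X$ for a unique $a:F\to D$.

A \emph{bottom tangle} $T$ is a ribbon tangle with $n$ arcs, each of which joins two neighboring points of the bottom line, its \emph{feet}. Coloring the arcs by objects gives a dinatural family of morphisms, and hence one morphism
\[
|T|:F^{\otimes n}\to\one .
\]
For example, two clasped arcs give the Hopf pairing $\omega:F\otimes F\to\one$, which satisfies $\omega(\eta\otimes\id)=\varepsilon=\omega(\id\otimes\eta)$. We assume that $\C$ is \emph{strictly modular}, meaning that $\omega$ is non-degenerate.

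We also allow closed components in $T$. Each of them is cut open and pulled down to the bottom line, where it becomes one more arc. Into this arc we feed the integral $\Lambda:\one\to F$. The following is due to Lyubashenko [L1], [L2]; see also [Vi] and [DGGPR, \S\S2--3].

\begin{itemize}
\item[(L)] \emph{$F$ has a two-sided integral $\Lambda$ with $\omega(\Lambda\otimes\Lambda)\ne0$. The morphism $|T|$ does not depend on how the closed components are oriented or opened. It is invariant under isotopies and under slides of any strand over a closed component, also in the presence of further strands with fixed colors. If $\omega(\Lambda\otimes\Lambda)=1$, the unknots with framing $\pm1$ have values $\kappa^{\pm1}$ for some $\kappa\in k^\times$.}
\end{itemize}

We normalize $\Lambda$ by $\omega(\Lambda\otimes\Lambda)=1$. The square root that this requires is taken to lie in $k$, as it is in [Ke1, \S4.5].

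Two rules follow at once from the definitions. Feeding $\eta$ into an arc deletes the arc. Joining the adjacent feet of two neighboring arcs by a cup precomposes $|T|$ with $\Delta$. Now take two neighboring blocks of $g$ arcs each, and join them by $2g$ nested cups, so that $g$ closed components arise. Working from the inside out, we see that this precomposes $|T|$ with
\begin{equation}\label{cg}
c_g:\one\to F^{\otimes g}\otimes F^{\otimes g},\qquad
c_0=\id,\quad c_g=(\id_F\otimes c_{g-1}\otimes\id_F)\,\Delta\Lambda .
\end{equation}

\subsection*{2.3) Invariants Modulo Null Vectors}

Put $\Inv(X)=\Hom(\one,X)$ and $\Cov(X)=\Hom(X,\one)$. Composition pairs these two spaces. Let $\RInv(X)$ be the quotient of $\Inv(X)$ by the null space of the pairing. Its dual is the corresponding quotient of $\Cov(X)$. We write $\bar u$ for the class of $u$.

A morphism $t:X_1\otimes\dots\otimes X_r\to\one$ defines a multilinear form $t\circ(u_1\otimes\dots\otimes u_r)$ on the spaces $\Inv(X_p)$. If all arguments but $u_p$ are fixed, this form is given by an element of $\Cov(X_p)$, so it vanishes when $u_p$ is null. It therefore descends to a form $\bar t$ on the spaces $\RInv(X_p)$. In the same way, a morphism $c:\one\to X\otimes Y$ defines an element $\bar c\in\RInv(X)\otimes\RInv(Y)$ by
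\begin{equation}\label{cbar}
\langle \bar v\otimes\bar w,\ \bar c\rangle=(v\otimes w)\,c
\qquad\text{for } v\in\Cov(X),\ w\in\Cov(Y).
\end{equation}
We abbreviate $V_g=\RInv(F^{\otimes g})$. In particular, $V_0=k$ and $\bar c_g\in V_g\otimes V_g$.

\section*{3) The Meridian, Semisimplicity, and Traces}

In this chapter we study the effect of a $0$-framed closed component that encircles a strand colored by $X$. It is the natural endomorphism
\[
\lambda_X=(\id\otimes\omega)(\delta_X\otimes\Lambda):X\to X,
\qquad\text{and we set}\qquad \x:=\lambda_\one=\varepsilon\Lambda\in k .
\]
The family $\lambda$ is not zero, since it corresponds to the non-zero morphism $\omega(\id\otimes\Lambda):F\to\one$.

\subsection*{3.1) The Meridian as a Cointegral}

\begin{lemma}\label{coint}
Every natural family $\alpha_X:X\to X\otimes D$ satisfies
\[
\alpha_X\,\lambda_X=\lambda_X\otimes\alpha_\one .
\]
In particular, $\lambda_X^2=\x\,\lambda_X$.
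\end{lemma}

\begin{proof}
An arc that clasps the strand $X$ just above the meridian can be unclasped by one slide over the meridian. Thus
\[
(\id\otimes\omega)(\delta_X\lambda_X\otimes\id_F)=\lambda_X\otimes\varepsilon
=(\id\otimes\omega)(\lambda_X\otimes\eta\otimes\id_F).
\]
Since $\omega$ is non-degenerate, $\delta_X\lambda_X=\lambda_X\otimes\eta$. Now write $\alpha_X=(\id\otimes a)\delta_X$, and note that $\alpha_\one=a\eta$. The last assertion is the case $\alpha=\lambda$.
\end{proof}

\subsection*{3.2) Semisimplicity, and the Number $\x$}

\begin{lemma}\label{maschke}
We have $\x\ne0$ if and only if $\C$ is semisimple. In this case $\Inv(X)$ and $\Cov(X)$ have dual bases $(f_a)$ and $(g_a)$, and
\[
\lambda_X=\x\sum\nolimits_a f_a\,g_a .
\]
\end{lemma}

\begin{proof}
If $\x=0$, then $\lambda^2=0$, so $\lambda$ vanishes on simple objects. Since $\lambda\neq0$, the category is not semisimple.

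For the converse let $j:\one\to I$ be the injective hull. Then $\Hom(\one,I)=kj$. The object $I$ is indecomposable and projective, so it has a unique maximal subobject. Let $q:I\to D$ be the quotient by this subobject.

Choose a basis $(f_a)$ of $\Inv(X)$. By injectivity there are $g_a:X\to I$ with $g_af_a=j$ and $g_af_b=0$ for $a\ne b$. Put
\[
\alpha_X=\sum\nolimits_a f_a\otimes q\,g_a\;:\;X\to X\otimes D .
\]
To see that $\alpha$ is natural, observe that a morphism $g:X\to I$ which kills $\Inv(X)$ satisfies $qg=0$. Otherwise $g$ would be onto, hence split, and $j$ would lift to $X$. Now let $h:X\to X'$, and write $hf_a=\sum_b h_{ba}f'_b$. Then $g'_bh-\sum_a h_{ba}g_a$ kills $\Inv(X)$. So $qg_b'h=\sum_a h_{ba}\,qg_a$, which gives $\alpha_{X'}h=(h\otimes\id)\alpha_X$.

We have $\alpha_\one=qj$ and $\alpha_I=j\otimes q\neq0$. Lemma~\ref{coint} and naturality yield
\[
\lambda_I\otimes qj\;=\;\alpha_I\lambda_I\;=\;(\lambda_I j)\otimes q\;=\;\x\; j\otimes q .
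\]
If $\x\ne0$, it follows that $qj$ is a non-zero map between simple objects. Hence $\one$ is a direct summand of $I$ and is projective. Then every object $X=X\otimes\one$ is projective, and $\C$ is semisimple.

In this case we may take $I=D=\one$ and $j=q=\id$. The $f_a$ and $g_a$ are then dual bases, and Lemma~\ref{coint} gives $\lambda_X=\alpha_X\lambda_X=\sum_af_ag_a\lambda_X=\x\sum_af_ag_a$.
\end{proof}

The next formula is the source of the factor $\x$ in the composition law.

\begin{lemma}\label{trace}
For all $c:\one\to X\otimes Y$ and $t:X\otimes Y\to\one$ we have
\[
t\,(\lambda_X\otimes\id)\,c\;=\;\x\,\langle\bar t,\bar c\rangle .
\]
\end{lemma}

\begin{proof}
If $\x\neq0$, insert the formula of Lemma~\ref{maschke}, and note that $\bar c=\sum_af_a\otimes(g_a\otimes\id)c$ by \eqref{cbar}.

Let $\x=0$. Bending the strand $Y$ turns $c$ and $t$ into morphisms $c':Y^\vee\to X$ and $t':X\to Y^\vee$. The left side is then the categorical trace of $n=\lambda_Xc't'$. By naturality $\lambda_X$ commutes with $c't'$, so $n^2=0$. Write $n=me$ with $m$ a monomorphism and $e$ an epimorphism. From $meme=0$ we get $em=0$. Hence $\tr(n)=\tr(em)=0$.
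\end{proof}

\section*{4) Construction of the Half-Projective TQFT}

We now assign a multilinear form to every cobordism, compute what happens to it when two ends are glued, and derive the theorem.

\subsection*{4.1) The Form of a Cobordism}

Take a diagram of a connected cobordism with ends of genera $g_1,\dots,g_r$. Choose for each vertex a \emph{tether}, that is, a ribbon from its lower edge to the bottom line. The tethers shall be disjoint from each other and from the rest of the diagram, and shall respect the front sides. Pulling the vertices down along them gives a bottom tangle $T$. It has one block of $g_p$ arcs for each end $p$, and its closed components form the link $L$. Feeding $u_p\in\Inv(F^{\otimes g_p})$ into the block of $p$, we define
\begin{equation}\label{Z}
Z(M,\sigma)(\bar u_1,\dots,\bar u_r)\;=\;\kappa^{\sigma-\sigma(L)}\;|T|\circ(u_1\otimes\dots\otimes u_r).
\end{equation}
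By Section 2.3 this is a multilinear form on $V_{g_1},\dots,V_{g_r}$. For an arbitrary $M$ we let $Z(M,\sigma)$ be $\kappa^\sigma$ times the tensor product of the forms $Z(M_i,0)$ of its components.

\begin{lemma}\label{welldef}
The form $Z(M,\sigma)$ does not depend on the tethers or on the diagram.
\end{lemma}

\begin{proof}
Exchanging the lower ends of two neighboring tethers inserts a braiding. By naturality the braiding takes $u\otimes u'$ to $u'\otimes u$, so the order of the blocks is irrelevant.

Next we replace one tether, say the first, by another with the same lower end. Up to isotopy the new tether is the old one preceded by a detour, which runs up the new tether and back alongside the old one. Let $T^+$ be $T$ with this detour added as one more arc, to the right of the first block. The new tangle $T'$ is obtained by leading the whole bundle of strands of the block through the extra arc. This amounts to coloring that arc by the tensor product of the colors in the bundle. So by naturality of $\delta$,
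\[
|T'|=|T^+|\circ(\delta_{F^{\otimes g_1}}\otimes\id).
\]
Naturality also gives $\delta_{F^{\otimes g_1}}u_1=u_1\otimes\eta$, and $\eta$ deletes the extra arc. Hence $T'$ and $T$ give the same value.

It remains to check the moves in (K). An isotopy can be taken to miss the ball that contains the bottom line, and then carries the tethers along. For a slide we choose tethers that avoid it. In both cases $\sigma(L)$ is unchanged, and so is $|T|$ by (L). Adding an unknot with framing $\pm1$ multiplies $|T|$ by $\kappa^{\pm1}$ and adds $\pm1$ to $\sigma(L)$.
\end{proof}

\subsection*{4.2) The Gluing Formula}

\begin{lemma}\label{glue}
Let $M'$ be obtained from $M$ by gluing a target end $p$ to a source end $q$ of the same genus $g$, with the bounding 4-manifold glued accordingly. Let $Z'$ be the form obtained by inserting $\bar c_g\in V_g\otimes V_g$ into the arguments $p$ and $q$ of $Z(M)$. Then
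\[
Z(M')=\begin{cases}
Z' & \text{if $p$ and $q$ lie on different components of $M$,}\\
\x\,Z' & \text{if they lie on the same component.}
\end{cases}
\]
\end{lemma}

\begin{proof}
Raising the signature of $M$ by one multiplies both sides by $\kappa$. So we may assume that the 4-manifold $W$ of $M$ is the disjoint union of the $W_L$ given by diagrams of the components. Then no power of $\kappa$ occurs in $Z(M)$. Arrange the tethers so that the block of $p$ stands immediately to the left of the block of $q$.

The 4-manifold $W'$ of $M'$ is obtained by attaching $H_g\times[0,1]$ to $W$. This piece consists of one 1-handle, attached at the two vertices, and $g$ 2-handles. Each 2-handle runs along an arc of $p$, over the 1-handle, along the mirror arc of $q$, and back, with the framing of the ribbons. Since $\rho$ reverses the order of the feet, the attaching curves are drawn by joining the two blocks with $2g$ nested cups.

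Suppose $p$ and $q$ lie on different components. Then the 1-handle just joins two 4-balls into one, and the joined diagram describes $W'$ itself. Feed vectors into all other blocks. The two tangles become morphisms $v,w:F^{\otimes g}\to\one$, and by \eqref{cg} the joined diagram has the value $(v\otimes w)c_g$. By \eqref{cbar} this is the value of $Z'$.

Suppose $p$ and $q$ lie on the same component. Then the 1-handle is drawn as a dotted circle around the $2g$ strands of the block of $p$, see [GS, \S5.4]. Replace the dot by the framing $0$. This is a surgery on a circle in the interior of $W'$, so it changes neither the boundary nor the signature. We obtain a diagram of $M'$ in which again no power of $\kappa$ is needed. Feed vectors into all other blocks. The original tangle becomes a morphism $t:F^{\otimes g}\otimes F^{\otimes g}\to\one$. By naturality of $\lambda$ the circle precomposes it with $\lambda_{F^{\otimes g}}\otimes\id$. By \eqref{cg} and Lemma~\ref{trace} the new diagram has the value
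\[
t\,(\lambda_{F^{\otimes g}}\otimes\id)\,c_g=\x\,\langle\bar t,\bar c_g\rangle ,
\]
which is the value of $\x\,Z'$.
\end{proof}

\subsection*{4.3) Main Result, and Concluding Remarks}

\begin{theorem}[{[Ke1, \S4.5]}]\label{main}
Let $\C$ be an abelian, rigid, balanced, strictly modular, braided tensor category over a field $k$ of characteristic zero, containing the coend $F$. Then there is a half-projective TQFT
\[
\V:\Cob\longrightarrow \mathit{Vect}(k),\qquad \V(\Sigma_g)=\RInv(F^{\otimes g}),
\]
with respect to $\mu_0$ and $\x=\V(S^1\times S^2)$. It has the following properties.
\begin{enumerate}
\item We have $\x\neq0$ if and only if $\C$ is semisimple.
\item On connected cobordisms between connected surfaces, $\V$ is the quotient of the Kerler--Lyubashenko functor $\V^{conn}$ by the null spaces.
\item If $\x\ne0$, the rescaling $M\mapsto\x^{\beta_0(\Sigma_t)-\beta_0(M)}\,\V(M)$, which removes the anomaly in \eqref{half}, is the TQFT extending the Reshetikhin--Turaev invariant.
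\end{enumerate}
\end{theorem}

\begin{proof}
Assign to $\Sigma_{g_1}\sqcup\dots\sqcup\Sigma_{g_K}$ the space $V_{g_1}\otimes\dots\otimes V_{g_K}$. To define $\V(M)$, use the source arguments of $Z(M)$ as inputs, and turn each target argument into an output by the map
\[
V_g^*\to V_g,\qquad \varphi\mapsto(\varphi\otimes\id)\,\bar c_g .
\]
Disjoint unions go to tensor products by construction. Since $S^1\times S^2$ is surgery on the $0$-framed unknot, its value (with $\sigma=0$) is $\varepsilon\Lambda=\x$.

\smallskip
\emph{Composition.} Pass from $M\sqcup N$ to $N\circ M$ by gluing one pair of ends at a time. By Lemma~\ref{glue} each step inserts one $\bar c_g$, and these insertions together form the composite $\V(N)\V(M)$. In addition, each of the $\mu_0(N,M)$ self-gluings contributes a factor $\x$. This is \eqref{half}.

\smallskip
\emph{Identities and permutations.} Consider the diagram with empty link and two bouquets of genus $g$, whose arcs are clasped in nested pairs. It describes a connected cobordism $S:\Sigma_g\sqcup\Sigma_g\to\emptyset$ with $Z(S)(\bar u,\bar u')=\omega_g(u\otimes u')$, where $\omega_g$ is the nested product of $g$ copies of $\omega$. As $\omega_g$ is non-degenerate, every element of $\Cov(F^{\otimes g})$ has the form $\omega_g(\id\otimes u')$. So $Z(S)(\bar u,\,\cdot\,)$ determines $\bar u$. Gluing the identity cobordism to the first end of $S$ gives back $S$. By Lemma~\ref{glue},
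\[
Z(S)\bigl(\V(\id)\bar u,\,\cdot\,\bigr)=Z(S)(\bar u,\,\cdot\,),
\]
and hence $\V(\id)=\id$. A permutation cobordism is a union of identity cylinders with reordered ends, so it acts by permuting the tensor factors. Thus $\V$ is a half-projective TQFT.

\smallskip
Property 1 is Lemma~\ref{maschke}. The other two follow by comparing definitions.

\smallskip
\emph{Property 2.} The functor of [KL] has $\V^{conn}(\Sigma_g)=\Inv(F^{\otimes g})$. It is evaluated on $M:\Sigma_g\to\Sigma_h$ from a tangle with source arcs, target arcs and closed ribbons. The source arcs are the inputs. Each closed ribbon and each target arc receives an integral, and the two ends of a target arc are sent to the output by $i_X$. Bend the target arcs down to the right of the source arcs. This gives a bottom tangle $T$ as in Section 4.1, with $\sigma=\sigma(L)$, and by \eqref{cg} the rule just described reads
\[
\V^{conn}(M)\,u=(|T|\otimes\id)(u\otimes c_h).
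\]
By \eqref{cbar} and \eqref{Z}, the class of this vector in $V_h$ is $\V(M)\bar u$.

\smallskip
\emph{Property 3.} The coboundary of $\beta_0(M)-\beta_0(\Sigma_t)$ is $\mu_0$, so the rescaled assignment is a functor. The Reshetikhin--Turaev theory is defined when the simple objects have endomorphism ring $k$, which we can achieve by extending scalars. Then there are no null vectors, and
\[
F=\bigoplus_X X^\vee\otimes X,\qquad
\Lambda=\x^{-1}\sum_X d(X)\,i_X\,\widetilde{\mathrm{coev}}_X,\qquad
\x^2=\sum_X d(X)^2 ,
\]
where $X$ runs over the simple objects and $d$ is the quantum dimension, see [Ke3]. So $\x^{-\beta_0(M)}Z(M,0)(u_1,\dots,u_r)$ is, by its defining formula [T, \S II.2], the Reshetikhin--Turaev invariant of $\widehat M$ with the bouquets colored by the $u_p$. On the summand of $F^{\otimes g}$ labeled by $X_1,\dots,X_g$, the copairing $c_g$ is the standard coevaluation multiplied by $\x^{-g}d(X_1)\cdots d(X_g)$. Hence the matrix elements of the rescaled map are these invariants, multiplied by
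\[
\x^{1-g}\,d(X_1)\cdots d(X_g)
\]
for each target end. This is the definition of the operator of $M$ in [T, \S IV.1]. The signature contributes the usual framing factor $\kappa^\sigma$.
\end{proof}

We close with two remarks. First, Chapters 3 and 4 use the characteristic of $k$ only for the extension of scalars in Property 3. The proof therefore also applies to finite modular categories over an algebraically closed field of any characteristic, where (L) is available from [DGGPR].

Second, a cobordism with a closed, two-sided, non-separating surface in its interior is the self-gluing of the cobordism cut along that surface. So for non-semisimple $\C$, Lemma~\ref{glue} shows directly that $\V$ vanishes on it. For closed manifolds this recovers the known vanishing of the Hennings and Lyubashenko invariants when the first Betti number is positive, compare [Ke1, \S3.5].

\section*{References}
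{\small
\begin{itemize}
\item[{[A]}] Atiyah, M.: Topological quantum field theories. Publ. Math. IH\'ES {\bf 68}, 175--186 (1988).
\item[{[D]}] Deligne, P.: Cat\'egories tannakiennes. In: The Grothendieck Festschrift II, Birkh\"auser (1990).
\item[{[DGGPR]}] De Renzi, M., Gainutdinov, A., Geer, N., Patureau-Mirand, B., Runkel, I.: 3-dimensional TQFTs from non-semisimple modular categories. Selecta Math. {\bf 28} (2022). arXiv:1912.02063.
\item[{[DR]}] De Renzi, M.: On the relation between non-semisimple TQFTs. arXiv:2609.31449.
\item[{[EGNO]}] Etingof, P., Gelaki, S., Nikshych, D., Ostrik, V.: Tensor Categories. AMS (2015).
\item[{[GS]}] Gompf, R., Stipsicz, A.: 4-Manifolds and Kirby Calculus. AMS (1999).
\item[{[H]}] Hennings, M.: Invariants of links and 3-manifolds obtained from Hopf algebras. J. London Math. Soc. {\bf 54}, 594--624 (1996).
\item[{[Ke1]}] Kerler, T.: On the connectivity of cobordisms and half-projective TQFT's. Commun. Math. Phys. {\bf 198}, 535--590 (1998). Section numbers refer to arXiv:q-alg/9603017.
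\item[{[Ke2]}] Kerler, T.: Bridged links and tangle presentations of cobordism categories. Adv. Math. {\bf 141}, 207--281 (1999). arXiv:math/9806114.
\item[{[Ke3]}] Kerler, T.: Genealogy of nonperturbative quantum-invariants of 3-manifolds: the surgical family. In: Geometry and Physics (Aarhus, 1995), Dekker (1997). arXiv:q-alg/9601021.
\item[{[Ki]}] Kirby, R.: A calculus for framed links in $S^3$. Invent. Math. {\bf 45}, 35--56 (1978).
\item[{[KL]}] Kerler, T., Lyubashenko, V.: Non-Semisimple Topological Quantum Field Theories for 3-Manifolds with Corners. Lecture Notes in Math. {\bf 1765}, Springer (2001).
\item[{[L1]}] Lyubashenko, V.: Modular transformations for tensor categories. J. Pure Appl. Algebra {\bf 98}, 279--327 (1995).
\item[{[L2]}] Lyubashenko, V.: Invariants of 3-manifolds and projective representations of mapping class groups via quantum groups at roots of unity. Commun. Math. Phys. {\bf 172}, 467--516 (1995).
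\item[{[RT]}] Reshetikhin, N., Turaev, V.: Invariants of 3-manifolds via link polynomials and quantum groups. Invent. Math. {\bf 103}, 547--597 (1991).
\item[{[Sh]}] Shimizu, K.: The monoidal center and the character algebra. J. Pure Appl. Algebra {\bf 221} (2017). arXiv:1504.01178.
\item[{[T]}] Turaev, V.: Quantum Invariants of Knots and 3-Manifolds. de Gruyter (1994).
\item[{[Vi]}] Virelizier, A.: Kirby elements and quantum invariants. Proc. London Math. Soc. {\bf 93} (2006). arXiv:math/0312337.
\item[{[Wa]}] Wall, C.T.C.: Non-additivity of the signature. Invent. Math. {\bf 7}, 269--274 (1969).
\end{itemize}}

\end{document}
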